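# Colon chains and the regularity of products of monomial complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardin, Minh and Trung proved that $\operatorname{reg}(IJ)$ and $\operatorname{reg}(I\cap J)$ are at most $\operatorname{reg}I+\operatorname{reg}J$ when $I$ and $J$ are monomial complete intersections. We give a short, self-contained proof that uses one exact sequence and a few inclusions of ideals. The same proof covers any number of factors.

## 1. Introduction

Let $S$ be a standard graded polynomial ring over an arbitrary field $k$. The main theorem of [CMT] is the following.

**Theorem A** ([CMT, Theorem 1.1]). *If $I$ and $J$ are monomial complete intersections in $S$, then*
$$\operatorname{reg}(IJ)\le \operatorname{reg}I+\operatorname{reg}J,\qquad \operatorname{reg}(I\cap J)\le \operatorname{reg}I+\operatorname{reg}J.$$

### Previous results

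The proof in [CMT] imports a regularity bound of Hoa and Trung [HT] and deduces that $\operatorname{reg}(J:Q)\le\operatorname{reg}J$ for monomial ideals $Q$. It then enlarges the problem to all ideals $\sum_i f_i(J:Q_i)$, where $I=(f_1,\dots,f_r)$. A computation with colons and intersections shows that this family supports a Mayer–Vietoris induction. A separate argument treats intersections of more than two complete intersections [CMT, Theorem 3.3].

The intersection inequality holds for all monomial ideals. Kalai and Meshulam [KM] proved the squarefree case and Herzog [H] the general case, using spectral sequences.

The product inequality fails for general monomial ideals (see [CH]) and for general complete intersections [CMT]. Conca and Herzog proved it for any number of ideals generated by linear forms, and asked about products of $d$ complete intersections [CH, Question 3.6]. The monomial case with $d\ge3$ was left open in [CMT]. Gao [G] settled the case of three ideals generated by powers of variables.

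### What is new

A *colon chain* of length $m$ from a monomial ideal $L$ is a strictly increasing chain
$$L\subsetneq L:y_1\subsetneq L:y_1y_2\subsetneq\cdots\subsetneq L:y_1\cdots y_m,$$
where the $y_i$ are variables, not necessarily distinct. Let $\ell(L)$ be the greatest length of such a chain.

A standard induction gives $\operatorname{reg}L\le\ell(L)$, with equality for complete intersections (Lemma 1). The new point is that $\ell$, unlike regularity, is subadditive on all products of monomial ideals.

**Theorem B.** *For all monomial ideals $I$ and $J$,*
$$\ell(IJ)\le\ell(I)+\ell(J),\qquad \ell(I\cap J)\le\ell(I)+\ell(J).$$

Theorem A follows at once, for any number of factors. The proof needs neither the Hoa–Trung bound, nor the auxiliary family of ideals, nor the computation of its intersections. Its only homological step is Lemma 1, which takes the place of the bound that [CMT] imports. The complete intersection hypothesis is used only to count the steps of a chain.

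### Sources of the ideas

The inequality in Lemma 1 is essentially known. It uses the induction of [HT]; compare [CHH+, Proposition 4.9]. For a Stanley–Reisner ideal, $\ell-1$ is the parameter that Lew [L], following Matoušek and Tancer, used to bound collapsibility; see also [BC, Corollary 29].

The idea of replacing $L:x$ by an ideal between $L$ and $L:x$ comes from the approximation method of Derksen and Sidman [DS], which builds on [CH]. Lemma 2 is an elementary analogue for $\ell$ of their criterion for regularity. Their criterion, applied to the inclusions in our proof of Theorem B, would give another route to the $d$-factor inequality, through general linear forms and local cohomology. I have not seen that consequence recorded.

None of these results is used below.

## 2. The proof

All ideals are monomial ideals. We put $\operatorname{reg}S=0$ and $\operatorname{reg}0=-\infty$. We use two textbook facts.

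* **(F1)** If $0\to U\to V\to W\to0$ is an exact sequence of finitely generated graded modules, then $\operatorname{reg}W\le\max\{\operatorname{reg}V,\operatorname{reg}U-1\}$ [E, Corollary 20.19].
* **(F2)** A monomial complete intersection is generated by pairwise coprime nonconstant monomials $f_1,\dots,f_r$, with $r\ge1$. By the Koszul resolution, its regularity is $1+\sum_i(\deg f_i-1)$.

Say that a variable $x$ *occurs* in $L$ if it divides a minimal monomial generator of $L$, or equivalently if $L:x\ne L$. Let $\sigma(L)$ be the sum of the degrees of the minimal generators. Each step of a colon chain lowers $\sigma$, so $\ell(L)$ is finite. By definition, for every integer $s\ge0$,
$$\ell(L)\le s\iff \ell(L:x)<s\ \text{ for every variable $x$ occurring in $L$.}\tag{1}$$
In particular, $\ell(L:x)<\ell(L)$ whenever $x$ occurs in $L$.

**Lemma 1.** *We have $\operatorname{reg}L\le\ell(L)$, with equality if $L$ is a complete intersection.*

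*Proof.* Use induction on $\sigma(L)$. The cases $L=0$ and $L=S$ are trivial. Otherwise choose a variable $x$ occurring in $L$.

For any ideal $M$, let $M'$ be the ideal generated by the monomials of $M$ not divisible by $x$. Then $M':x=M'$, and $M':y=(M:y)'$ for every variable $y\neq x$. So the variables of a colon chain from $L'$ also give a colon chain from $L$, and $\ell(L')\le\ell(L)$.

The ideals $L'$ and $x(L:x)=L\cap(x)$ have sum $L$ and intersection $xL'$. This gives an exact sequence
$$0\to L'(-1)\to L'\oplus(L:x)(-1)\to L\to0 .$$
Both $L'$ and $L:x$ have smaller $\sigma$ than $L$. By (F1) and induction,
$$\operatorname{reg}L\le\max\{\ell(L'),\ \ell(L:x)+1\}\le\ell(L).$$

Now let $L=(f_1,\dots,f_r)$ be a complete intersection. Each step of a colon chain either divides a single generator of degree at least $2$ by a variable, or reaches $S$ and ends the chain. Hence $\ell(L)\le\sum_i(\deg f_i-1)+1=\operatorname{reg}L$, by (F2). ∎

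The obstacle to a direct induction for products is that $IJ:x=(I:x)J+I(J:x)$ is a sum of two products. The next lemma lets us keep just one of them. It says that in (1) we may replace $L:x$ by any ideal between $L$ and $L:x$.

**Lemma 2.** *Let $s\ge0$. Suppose that for every variable $x$ occurring in $L$ there is an ideal $A_x$ with*
$$L\subseteq A_x\subseteq L:x\qquad\text{and}\qquad\ell(A_x)<s.$$
*Then $\ell(L)\le s$.*

*Proof.* Use induction on $s$. If $s=0$, no variable can occur in $L$, so $\ell(L)=0$.

Let $s\ge1$, fix $x$ occurring in $L$, and put $M=L:x$. By (1) it suffices to show that $\ell(M)\le s-1$. This is given if $A_x=M$, so assume $A_x\subsetneq M$. By induction it suffices to find, for each variable $y$ occurring in $M$, an ideal $B_y$ with
$$M\subseteq B_y\subseteq M:y\qquad\text{and}\qquad\ell(B_y)<s-1.$$
Such a $y$ also occurs in $L$, so $A_y$ is defined. Both $A_y:x$ and $A_x:y$ lie in $L:xy=M:y$. We show that one of them will serve.

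* If $x$ occurs in $A_y$, take $B_y=A_y:x$. It contains $L:x=M$, and $\ell(B_y)<\ell(A_y)\le s-1$.

* If $x$ does not occur in $A_y$, take $B_y=A_x:y$. Then
$$A_x\subsetneq M\subseteq A_y:x=A_y\subseteq L:y\subseteq A_x:y .$$
So $B_y$ contains $M$, and $y$ occurs in $A_x$. Hence $\ell(B_y)<\ell(A_x)\le s-1$. ∎

**Proof of Theorem B.** Let $*$ denote either product or intersection, and use induction on $s=\ell(I)+\ell(J)$. The ideal $I*J$ is generated by products, or by least common multiples, of the minimal generators of $I$ and $J$. So a variable $x$ occurring in $I*J$ occurs in $I$ or in $J$, say in $I$. (If $s=0$, there is no such variable.) Then
$$I*J\ \subseteq\ (I:x)*J\ \subseteq\ (I*J):x .$$
Since $\ell(I:x)+\ell(J)<s$, induction gives $\ell\big((I:x)*J\big)<s$. Lemma 2 now gives $\ell(I*J)\le s$. ∎

**Proof of Theorem A.** By Lemma 1 and Theorem B,
$$\operatorname{reg}(I*J)\le\ell(I*J)\le\ell(I)+\ell(J)=\operatorname{reg}I+\operatorname{reg}J. \qquad ∎$$

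## 3. Further consequences

Nothing in this section is needed for Theorem A.

**Corollary C.** *Let $I_1,\dots,I_d$ be monomial complete intersections, and let $Q$ be any monomial ideal, possibly $S$. Then*
$$\operatorname{reg}\big((I_1\cdots I_d):Q\big)\le\sum_{j=1}^d\operatorname{reg}I_j,\qquad \operatorname{reg}\big((I_1\cap\cdots\cap I_d):Q\big)\le\sum_{j=1}^d\operatorname{reg}I_j .$$
*The same holds if some or all of the $I_j$ are instead nonzero primary monomial ideals.*

*Proof.* Let $L$ be the product or the intersection. We have $(L:Q):u=(L:u):Q$ for every monomial $u$. So the variables of a colon chain from $L:Q$ also give a colon chain from $L$. By Lemma 1 and Theorem B,
$$\operatorname{reg}(L:Q)\le\ell(L:Q)\le\ell(L)\le\sum_j\ell(I_j).$$
For complete intersections, Lemma 1 finishes the proof.

It remains to check that $\ell(P)\le\operatorname{reg}P$ for a nonzero primary monomial ideal $P$. Let $X$ be the set of variables occurring in $P$. The ring $k[X]/(P\cap k[X])$ is Artinian, and its top nonzero degree is $\operatorname{reg}P-1$. A colon chain of length $m\ge1$ from $P$ uses only variables in $X$, and it satisfies $y_1\cdots y_{m-1}\notin P$. Hence $m-1\le\operatorname{reg}P-1$. ∎

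With $Q=S$, Corollary C answers the question of Conca and Herzog affirmatively for monomial ideals and every $d$. It also recovers [CMT, Theorem 3.3] and the three-factor theorem of [G]. With $d=2$, it proves the inequality $\operatorname{reg}(IJ:Q)\le\operatorname{reg}I+\operatorname{reg}J$, which was proposed but not proved in [CMT, Remark 3.2].

**Remark.** Lemma 1 also yields the Hoa–Trung bound on which the original proof rests. Let $L$ be nonzero and proper, and let $F$ be the least common multiple of its minimal generators. Each step of a colon chain lowers the degree of this least common multiple. So the penultimate term of a chain of length $m\ge 1$ is a proper ideal that contains $L$ and in which at most $\deg F-m+1$ variables occur. Thus $\operatorname{ht}L\le\deg F-m+1$, and therefore
$$\operatorname{reg}L\le\ell(L)\le\deg F-\operatorname{ht}L+1 .$$
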